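\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\calM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sF}{\mathsf F}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\divisor}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Marked rational $3$-torsion in higher genus]{Counting odd hyperelliptic curves with a marked rational $3$-torsion point}
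\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count by naive height the monic odd degree hyperelliptic curves of genus $g$ over $\Q$, together with a rational point of order $3$ on the Jacobian. We prove an asymptotic formula with a power saving for $2\le g\le14$ and for seven further genera. In every genus we determine the exponent of growth to within a factor $14/13$, and in every genus $g\ge4$ we prove the asymptotic formula for torsion points on the theta divisor.
\end{abstract}
\maketitle

\section{Introduction}

How often does an abelian variety over $\Q$ have a rational torsion point of a given order? For elliptic curves ordered by height, the order of growth was found by Harron and Snowden \cite{HS}. Many other level structures have since been treated, see for instance \cite{PPV,Ph}. These results rest on the fact that the moduli space is a curve.

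Much less is known in higher dimension. Lupoian and Radi\v{c}evi\'{c} \cite{LR} proved that there are $cX^{10}+o(X^{10})$ odd genus $2$ curves of height at most $X$ with a marked rational $3$-torsion point, and they raised the corresponding problem in genus $g$. For $g\ge3$ we know only of upper bounds valid for general thin sets. For example, the large sieve of Chan, Loughran and Rome \cite[Theorem 1.1]{CLR} gives $O(X^{4g^2+6g-2}\log X)$, against a total of about $X^{4g^2+6g}$ curves.

\subsection{Main Result}
Let $g\ge2$ and $n=2g+1$. Given a square-free
\[
 f(x)=x^n+a_{n-2}x^{n-2}+\dots+a_0\in\Z[x],
\]
let $J_f$ be the Jacobian of $y^2=f(x)$, and put $H(f)=\max_i|a_i|^{1/(2n-2i)}$. Call $f$ \emph{minimal} if no prime $p$ satisfies $p^{2n-2i}\mid a_i$ for all $i$. Let $\calW_g(X)$ be the set of pairs $(f,T)$ such that
\begin{enumerate}
\item $f$ is square-free and minimal, with $H(f)\le X$;
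\item $T\in J_f(\Q)$ has order $3$.
\end{enumerate}
For $g=2$ this is the set counted in \cite{LR}. Put
\[
 e_g=g^2+3g+4j^2+3j\quad\text{with } j=\Bigl\lfloor\frac{g-1}3\Bigr\rfloor,
 \qquad b_g=\frac{14g^2-2g+18}{9}.
\]

\begin{theorem}\label{thm:main}
For every $g\ge2$ there are $c_g>0$ and $\eta>0$ such that
\[
 \#\calW_g(X)=c_gX^{e_g}+O\bigl(X^{e_g-\eta}+X^{b_g}\bigr)
 \qquad\text{and}\qquad \#\calW_g(X)\gg X^{e_g}
\]
as $X\to\infty$. In particular, if $2\le g\le14$ or $g\in\{16,17,19,20,22,25,28\}$, then
\begin{equation}\label{eq:asymp}
 \#\calW_g(X)=c_gX^{e_g}+O(X^{e_g-\eta}).
\end{equation}
The constant is the convergent product $c_g=\zeta(e_g)^{-1}\Vol(\calR_\infty)\prod_p\Vol(\calR_p)$, where the regions $\calR_\nu$ are defined in Section~\ref{sec:sieve}.
\end{theorem}

The genera listed are those for which $b_g<e_g$. The first exponents are
\[
\begin{array}{c|ccccccccccccc}
g&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
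e_g&10&18&35&47&61&92&110&130&175&199&225&284&314
\end{array}
\]
In general $e_g=\frac{13}9g^2+O(g)$ and $b_g<\frac{14}{13}e_g$. We expect \eqref{eq:asymp} to hold in the remaining genera as well, but we do not prove this. We do prove it in all genera after imposing one condition on $T$. Let $\Theta\subset J_f$ be the divisor of classes $[D-(g-1)\infty]$ with $D$ effective.

\begin{theorem}\label{thm:theta}
For every $g\ge4$, the number of $(f,T)\in\calW_g(X)$ with $T\in\Theta$ is $c_gX^{e_g}+O(X^{e_g-\eta})$.
\end{theorem}

\subsection{Methodology}
We stratify the pairs $(f,T)$ by the degree of the reduced divisor representing $T$. Each stratum is parametrised by a weighted affine space of binary cubic forms $\phi$ over $\Q[x]$ with discriminant $4f$. The main term comes from the \emph{smallest} stratum. When $3\mid n$, it consists of the curves $y^2=G_1(x)^2+G_2(x)^3$.

In genus $2$ there is one stratum, and the key point of \cite{LR} is that its parametrisation has no base points. In higher genus there are base points, so a form $\phi$ with large denominators or large coefficients can give a small integral $f$. We bound the number of such forms in three steps.

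First, we attach to $\phi$ a rank $2$ vector bundle on an integral model of the $x$-line. The forms with a given bundle fill out a box in a lattice, and deformation theory bounds the number of boxes. Second, we bound the size of a box when $\Q$ is replaced by a complex function field. There $\phi=0$ is a surface, and we can use the Hodge index theorem and Xiao's method \cite{Xi}. Third, the resulting bound is a linear inequality between heights, so it passes to $\Q$ by the duality theorem of \cite{BDPP}. A transfer principle of this kind is due to Ben Yaacov and Hrushovski \cite[\S2]{BH}.

\subsection{Outline}
Section~\ref{sec:param} gives the parametrisation. Section~\ref{sec:local} constructs the boxes, and Section~\ref{sec:height} proves the inequality over function fields. Both theorems are deduced in Section~\ref{sec:sieve}. The appendix verifies some elementary inequalities.

Throughout, $\eta$ and $A$ denote small and large positive constants that depend only on $g$ and may change from line to line. Implied constants depend only on $g$ and $\varepsilon$. We write $t_+=\max(t,0)$.

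\section{The parametrisation}\label{sec:param}

Let $k$ be odd with $1\le k\le n/3$, and let $k_0=2\lfloor(g-1)/3\rfloor+1$ be the largest such integer. Put
\[
 w_j=\frac{n-3k}2+jk\qquad(0\le j\le3).
\]
Let $V_k$ be the affine space of forms
\[
 \phi=\phi_0(x)u^3+3\phi_1(x)u^2v+3\phi_2(x)uv^2+\phi_3(x)v^3
\]
such that $\deg\phi_j\le w_j/2$, and $\phi_j$ is monic of degree $w_j/2$ whenever $w_j$ is even. Let $V_k^0$ be the vector space of differences of such forms. We give the coefficient of $x^i$ in $\phi_j$ the weight $w_j-2i$, and write $t\cdot\phi$ for the resulting scaling action. There are $n+1$ free coefficients. Their weights $\omega_1\ge\dots\ge\omega_{n+1}$ have sum
\[
 M_k=\tfrac14\bigl((n+2)^2+5k^2-2\bigr).
\]
The normalised discriminant
\[
 F_\phi=\tfrac14(\phi_0\phi_3-\phi_1\phi_2)^2-(\phi_1^2-\phi_0\phi_2)(\phi_2^2-\phi_1\phi_3)
\]
is monic of degree $n$. It is square-free for general $\phi$. To see this, take $\phi_1=0$ and $\phi_3$ constant if $w_0$ is even, and take $\phi_2=0$ and $\phi_0$ constant if $w_0$ is odd.

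The substitutions $u\mapsto u+q(x)v$ with $\deg q\le(k-1)/2$, together with the translations of $x$, form a unipotent group $U_k$ acting on $V_k$. Define $Y_k\subset V_k$ by requiring that $F_\phi$ have no $x^{n-1}$ term, and that
\[
 \deg\phi_1<\deg\phi_0\quad(w_0\text{ even}),\qquad
 \deg\phi_2<\deg\phi_1\quad(w_0\text{ odd}).
\]
Solving for the coefficients of $q$ in order of weight shows that $U_k\times Y_k\to V_k$ is an isomorphism. The conditions eliminate coordinates of weights $1,3,\dots,k$ and $2$. So $Y_k$ is a weighted affine space of total weight
\[
 e(k)=M_k-\tfrac14(k+1)^2-2=g^2+3g+\tfrac12(k-1)(2k+1).
\]
Note that $e(k_0)=e_g$.

We say that $T\in J_f$ has \emph{type} $n-2m$ if $T=[D-m\infty]$ with $D$ effective and $m$ minimal. The next result is a form of Eisenstein's correspondence between cubic forms and ideal classes of order $3$, see \cite{Bh}. For its interpretation by triple covers see \cite{El}.

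\begin{proposition}\label{prop:param}
Let $K$ be a field of characteristic $0$. Consider pairs $(f,T)$, where $f\in K[x]$ is monic and square-free of degree $n$ with no $x^{n-1}$ term, and $T\in J_f(K)$ has order $3$. The type $k$ of $T$ is odd and satisfies $1\le k\le n/3$. The pairs of type $k$ correspond bijectively to the $\phi\in Y_k(K)$ with $F_\phi$ square-free, in such a way that $f=F_\phi$. Each such $\phi$ is irreducible over $\overline K(x)$.
\end{proposition}

\begin{proof}
Let $R=K[x,y]/(y^2-f)$, and denote the hyperelliptic involution by a bar. Expand functions at infinity using $x=t^2$ and $y=t^n+\cdots$, and call a function monic if its leading coefficient is $1$.

Let $I=(h,y-r)$ be the ideal given by the Mumford representation of $T$. Thus $h$ is monic of degree $m\le g$ and $\deg r<m$. We have $I^3=\varphi R$, where $\varphi$ is monic with a pole of order $3m$, and $\varphi\bar\varphi=\pm h^3$. If $\varphi\in K[x]$, then $I=\bar I$ and $2T=0$. So $\varphi\notin K[x]$, which gives $3m\ge n$. Put $k=n-2m$ and
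\begin{equation}\label{eq:cardano}
 \phi=\frac12\Tr\frac{(hu+(y-r)v)^3}{\varphi y}.
\end{equation}
The function $h^{3-j}(y-r)^j/\varphi y$ is monic with a pole of order $w_j$. It lies in $y^{-1}R$, which is the dual of $R$ under the trace. Hence $\phi\in V_k(K)$. Moreover $F_\phi=(2hy)^6/(64(\varphi\bar\varphi y^2)^2)=f$. We take the representative of $\phi$ in $Y_k$.

Conversely, let $\phi\in V_k(K)$ with $f=F_\phi$ square-free. Its Hessian
\[
 (\phi_1^2-\phi_0\phi_2)u^2+(\phi_1\phi_2-\phi_0\phi_3)uv+(\phi_2^2-\phi_1\phi_3)v^2
\]
equals $\pm(hu^2-2ruv+h'v^2)$, where $h$ is monic of degree $w_1$, $\deg r\le g$ and $r^2-hh'=f$. A cubic form with non-zero discriminant is a combination of the cubes of the two factors of its Hessian. So \eqref{eq:cardano} holds for a unique function $\varphi$. Put $I=(h,y-r)$. Since the $\phi_j$ are polynomials, $I^3\subset\varphi R$. Comparing discriminants gives equality, and comparing leading coefficients shows that $\varphi$ is monic. Thus $(h,r\bmod h)$ is the Mumford representation of a point of order $3$ and type $k$. Reducing $r$ modulo $h$ is a substitution $u\mapsto u+qv$ in $U_k$, so the two constructions are inverse to each other.

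Finally, a root of $\phi$ over $\overline K(x)$ would make $\varphi/\bar\varphi$ a cube, and then $2T=0$.
\end{proof}

\section{Local conditions}\label{sec:local}

Let $\calP=\PP(1,2)$ be the weighted projective line, viewed as a stack, with coordinates $z,x$ of weights $1,2$. Let $\Sigma=\{z=0\}$. Homogenising $\phi_j$ to degree $w_j$, we regard $\phi\in V_k(K)$ as a section of $(\Sym^3E_K)(-n)$, where
\[
 E_K=\OO(w_1)u\oplus\OO(w_2)v .
\]
Then $V_k^0(K)$ is the space of sections vanishing on $\Sigma$. In the chart $x=1$, Hensel's lemma gives unique linear forms $l_\pm\equiv u\pm v\pmod z$ over $K[[z]]$ with
\[
 2\phi=l_+^3+(-1)^{w_0}l_-^3 .
\]
The coefficient of $z^i$ in $l_\pm$ is polynomial in $\phi$, of weight $i$.

\subsection{A vector bundle}
Let $O\supset\Q$ be a discrete valuation ring with uniformiser $\pi$ and fraction field $K$. Suppose that $\phi\in V_k(K)$, that $F_\phi$ is square-free, and that $F_\phi\in O[x]$. The form $\phi$ itself need not be integral. The following bundle is the Tschirnhausen bundle \cite{Mi} of the triple cover $\phi=0$. The extension of covers over $O$ is studied in general in \cite{De}.

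\begin{lemma}\label{lem:bundle}
There is a unique vector bundle $E$ on $\calP_O$ extending $E_K$ such that $\det E=\OO(n)\,u\wedge v$ and $\phi$ is a section of $(\Sym^3E)(-n)$. The forms $l_\pm$ are a basis of $E$ over $O[[z]]$. The special fibre of $E$ is $\OO(w)\oplus\OO(n-w)$ with $2\le w\le n-2$.
\end{lemma}

\begin{proof}
The Gauss valuation of $K(x)$ is inert in $K(x,y)$, since $F_\phi$ is monic of odd degree. As $\varphi\bar\varphi=\pm h^3$, the valuation of $\varphi$ is divisible by $3$. By \eqref{eq:cardano}, we can therefore write $\phi=l_1^3+l_2^3$ over an unramified extension. As $F_\phi$ is a unit, $l_1\wedge l_2$ is a unit multiple of $u\wedge v$. The lattice spanned by $l_1,l_2$ is Galois stable, and defines $E$ at the generic point of the special fibre. Its reflexive extension is locally free, because $\calP_O$ is regular of dimension $2$.

For a cubic form with unit discriminant, the decompositions as a sum of two cubes form a finite \'etale scheme, and each one gives a basis. This proves uniqueness. Over $O[[z]]$, a $K[[z]]$-point of this scheme is integral modulo $z$, and hence integral by Hensel's lemma. This proves the claim about $l_\pm$.

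Vector bundles on $\PP(1,2)$ over a field split, so the special fibre is $\OO(w)\oplus\OO(n-w)$ with $w<n/2$. In this splitting the first two coefficients of $\phi$ have degrees $3w-n$ and $w$. Suppose that $w\le1$. Then the first is zero, so the second divides the discriminant and cannot vanish on $\Sigma$. This forces $w=0$, and then the special fibre of the cover $\phi=0$ is disconnected. The generic fibre is geometrically irreducible, so this contradicts Zariski's connectedness theorem.
\end{proof}

In particular, $u,v$ is a basis of $E|_\Sigma$. Saturating $\OO(w_2)v$ gives an exact sequence
\begin{equation}\label{eq:LZ}
 0\to L\to E\to I_ZL'\to0,\qquad L=\pi^\ell\OO(w_2)v,\quad L'=\pi^{-\ell}\OO(w_1)u,
\end{equation}
where $\ell\ge0$ and $Z$ is a finite local complete intersection supported in the special fibre. Let $\tau$ be the length of $H^0(\OO_Z(i))$ for odd $i$. For even $i$ the length is $\tau+\ell$. Indeed, near $\Sigma$ the scheme $Z$ has equations $s_0(z^2)=zs_1(z^2)=0$ with $s_0(0)=\pi^\ell$. The odd and even parts of its ring are the quotients of $O[[z^2]]$ by $(s_0,s_1)$ and by $(s_0,z^2s_1)$. Thus $\deg Z=\tau+\ell/2$. Define
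\begin{equation}\label{eq:kappa}
 \sigma=\tau+\frac{k+1}2\ell,\qquad
 \kappa=3\tau+(k+3)\ell=3\sigma-\frac{k-3}2\ell .
\end{equation}

\begin{lemma}\label{lem:Z}
We have $H^1(I_Z(i))=0$ for $i\ge w_1-4$, and $H^1(I_Z^2(w_1-1))$ has length at most $\tau$. If $\pi^\alpha\in I_Z^2$, then $\deg Z\le\alpha(w_1-2)/4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bundle}, $H^1(E(i))=0$ for $i\ge-4$, which gives the first claim. The sections of $E(-2)$ generate it at the generic point of the special fibre. So there is $s\in H^0(I_Z(w_1-2))$ not divisible by $\pi$. The sheaf $I_Z^2/sI_Z$ has support finite over $O$. Hence $H^1(I_Z^2(w_1-1))$ is a quotient of $H^1(I_Z(1))$, which has length at most $\tau$. For the last claim, compare the multiplicities of the ideals $(\pi^\alpha,s^2)\subset I_Z^2$.
\end{proof}

\subsection{Norms}
A \emph{gauge} on a variety over $\Q$ is a finite product $\prod_i\|\mathbf u_i\|^{c_i}$. Here $c_i\in\Q$, each $\mathbf u_i$ is a tuple of regular functions without common zeros, and $\|\cdot\|$ is the maximum norm. A gauge can be evaluated over any valued field of characteristic $0$.

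Let $\phi\in Y_k$, and let $s$ be a section of a twist of $E_K$ or of $\Sym^3E_K$. Expand $s$ in monomials $z^il_+^al_-^b$, and let $\|s\|_\phi$ be the largest absolute value of a coefficient with $i\le2n$. On each of the spaces
\[
 Kv,\qquad H^0(E_K(w_1)),\qquad V_k^0(K),
\]
with their monomial bases, these coefficients are given by a matrix of weighted homogeneous polynomials in $\phi$. The matrix has full rank for every $\phi$. Let $\lambda(\phi)$, $\lambda'(\phi)$ and $J(\phi)$ respectively be the largest absolute value of a maximal minor, and put
\[
 \Xi=(\lambda')^3\lambda^{(3-k)/2}.
\]
These definitions are compatible with the substitutions $u\mapsto u+qv$. We extend them to $V_k$ so that they are $U_k$-invariant.

Over $O$, Lemma~\ref{lem:bundle} shows that an element of one of the three spaces extends over $\calP_O$ exactly when $\|s\|_\phi\le1$. This is because a non-zero section on the special fibre vanishes to order at most $2n$ along $\Sigma$. So the three gauges measure the determinants of the lattices of integral sections. By \eqref{eq:LZ} and Lemma~\ref{lem:Z}, the determinant of $H^0(E(w_1))$ has valuation $(k-1)\ell/2+(\tau+\ell)=\sigma$. Therefore
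\[
 \lambda(\phi)=|\pi|^{-\ell},\qquad\lambda'(\phi)=|\pi|^{-\sigma},\qquad\Xi(\phi)=|\pi|^{-\kappa}.
\]

The next lemma will bound the number of boxes. Let $d\phi$ be the standard volume form on $Y_k$.

\begin{lemma}\label{lem:KS}
Let $O$ be the local ring of a prime divisor on a smooth birational model of $Y_k$, and let $\phi$ be the generic point of $Y_k$. Suppose that $F_\phi\in O[x]$, and write $J(\phi)=|\pi|^{-j}$. Then $\operatorname{ord}(d\phi)+\kappa\ge j$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset V_k^0(K)$ be the lattice of sections that extend over $\calP_O$. Its determinant has valuation $j$. Put
\[
 \mathfrak d=\operatorname{Der}_\Q(O)\oplus O\,z^2\partial_x,\qquad
 \mathfrak a=\{qv\,\partial_u: q\in H^0(\calP_O,\OO(k))\}.
\]
Both act on $E_K$, where $\mathfrak d$ kills $u$ and $v$. As $V_k\cong U_k\times Y_k$, the lattice $(\mathfrak d\oplus\mathfrak a)\phi$ has determinant of valuation $\operatorname{ord}(d\phi)$.

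The module $\pi^{2\ell}\mathfrak a=\Hom(L',L)$ preserves $E$, so it sends $\phi$ into $\Lambda$. Its colength in $\mathfrak a$ is $(k+1)\ell$.

The $\partial\in\mathfrak d$ that preserve $L$ form a submodule of colength at most $\min(1,\ell)$. Since $u,v$ is a basis of $E|_\Sigma$, we have $\partial E\subset E+zE_K$. So such a $\partial$ induces an $\OO$-linear map $E/L\to E_K(-1)/E(-1)$, and hence a class in $\Ext^1(E/L,E(-1))$. Suppose this class vanishes. Then the map lifts to some $a\in\Hom(E/L,E_K(-1))=\mathfrak a\otimes K$. Thus $\partial-a$ preserves $E$, and $(\partial-a)\phi\in\Lambda$.

The length of $\Ext^1(I_ZL',E(-1))$ is at most the sum of the lengths of
\[
 H^1(E(-w_1-1))\cong H^0(\OO_Z(-1))\qquad\text{and}\qquad\Ext^2(\OO_Z,E(-w_1-1)).
\]
The first has length $\tau$. The second is the space of sections of a twist of $E|_Z$. It has length $2\tau+\ell$, because $w_1$ and $w_2$ have opposite parity. We have thus found a sublattice of $\Lambda$ whose determinant has valuation at most
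\[
 \operatorname{ord}(d\phi)+(k+1)\ell+\ell+(3\tau+\ell)=\operatorname{ord}(d\phi)+\kappa.\qedhere
\]
\end{proof}

We now turn to the places $\nu$ of $\Q$. In local statements, ``bounded'', $\ll$ and $\asymp$ refer to constants $C_\nu$ that equal $1$ for almost all $\nu$. We write $\A_\Q$ for the adeles.

\begin{proposition}\label{prop:local}
Let $\phi\in Y_k(\Q_\nu)$ with $F_\phi$ bounded.
\begin{enumerate}
\item We have $\max(1,\|\phi\|)\ll\Xi(\phi)^A$.
\item Let $\psi\in V_k^0(\Q_\nu)$ with $\|\psi\|_\phi$ bounded. Then $F_{\phi+\psi}$ is bounded, and
\[
 \Xi(\phi+\psi)\asymp\Xi(\phi),\qquad J(\phi+\psi)\asymp J(\phi),\qquad
 \|\cdot\|_{\phi+\psi}\asymp\|\cdot\|_\phi\ \text{ on }V_k^0 .
\]
\end{enumerate}
Moreover, for $\varepsilon>0$ the function $\prod_\nu J(\phi_\nu)\Xi(\phi_\nu)^{-1-\varepsilon}$ is integrable on the set of $\phi\in Y_k(\A_\Q)$ with $F_\phi$ bounded.
\end{proposition}

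\begin{proof}
Given finitely many gauges on a smooth variety, choose a smooth projective compactification on which all their tuples define morphisms to projective space. The logarithm of each gauge is then a Weil function for a boundary $\Q$-divisor. Weil functions of effective divisors are bounded below \cite[Ch.~10]{La}. So, to bound a gauge on the set where certain functions are bounded, it suffices to check that it has no pole along any prime divisor on which these functions are regular. This reduces (1) and (2) to statements over a ring $O$ as above.

For (1), suppose that $\kappa=0$. Then $Z$ is empty, $\ell=0$, and \eqref{eq:LZ} splits. So $\phi$ is $U_k(K)$-equivalent to an integral form, and as $\phi\in Y_k$ it is itself integral. Thus $\kappa\ge1$ along every relevant pole of $\phi$.

For (2), the form $\phi+\psi$ is a section of $(\Sym^3E)(-n)$. So $F_{\phi+\psi}$ is integral, and by uniqueness $\phi$ and $\phi+\psi$ have the same bundle $E$.

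The last claim is the usual estimate for an Igusa integral, as in \cite{CT}. By Lemma~\ref{lem:KS}, where $F_\phi$ is bounded the measure $J\Xi^{-1}|d\phi|$ is dominated by a smooth measure on the compactification. So each local integral is finite. For almost all $p$, the set $Y_k(\Z_p)$ contributes $1$. Its complement has smooth measure $O(1/p)$, and $\Xi\ge p$ on the relevant part of it by (1). The local factor is therefore $1+O(p^{-1-\varepsilon})$.
\end{proof}

\section{A height inequality}\label{sec:height}

In this section $K=\C(C)$ for a smooth projective curve $C$. Let $\mathcal L\subset K$ be an invertible sheaf of positive degree. Let $\phi\in Y_k(K)$ be such that $F_\phi=\sum a_ix^i$ is square-free, with $a_i\in H^0(\mathcal L^{2n-2i})$. We divide all degrees on $C$ by $\deg\mathcal L$, so that $\deg\mathcal L=1$.

At each point of $C$, rescale $\phi$ by a generator of $\mathcal L$ and apply Section~\ref{sec:local}. The results glue to a bundle $E$ on a $\PP(1,2)$-bundle $\calP\to C$, on which $x$ is a section of $\OO(2)$ and $z$ is a section of $\OO(1)\otimes\mathcal L^{-1}$. From now on $\ell,\tau,\sigma,\kappa$ denote the sums of the local invariants. Let $\sH=c_1(\OO(1))$, and let $\sF$ be the pull-back of $c_1(\mathcal L)$. Then $\sH^2=\sH\sF=\frac12$, and \eqref{eq:LZ} gives
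\[
 c_1(L)=w_2\sH-\ell\sF,\qquad c_1(E)=n\sH,\qquad c_2(E)=\tfrac12w_1w_2+\sigma .
\]

Let $\Lambda$ be the push-forward to $C$ of $(\Sym^3E)(-n)(-\Sigma)$. Its generic fibre is $V_k^0(K)$. Take linearly independent $\psi_1,\dots,\psi_r\in V_k^0(K)$, where $r\ge0$. Let $\mu_i$ be the degree of the line subbundle of $\Lambda$ spanned by $\psi_i$, and put
\[
 \mu=\mu_1+\dots+\mu_r,\qquad\Phi=\mu+\kappa+e(k)-M_k .
\]

\begin{proposition}\label{prop:height}
We have
\[
 \Phi\le\begin{cases}
 e_g-\eta\kappa&\text{if }k=k_0,\\
 e_g-\eta&\text{if }3\le k<k_0,\\
 \max(e_g,b_g)-\eta&\text{if }1=k<k_0.
 \end{cases}
\]
\end{proposition}

We may assume that $\mu_1\ge\dots\ge\mu_r>0$. The proof uses four lemmas. For the first, let $m(\omega)=\#\{j:w_j<\omega\}$ and
\[
 G(\ell)=\sum_{i=1}^{n+1}\min\bigl(\omega_i,\ m(\omega_i)\ell\bigr).
\]
The function $G$ is concave and non-decreasing, with $G(0)=0$.

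\begin{lemma}\label{lem:infty}
We have $\mu_i\le\omega_i$ for all $i$, and $\mu\le M_k-G(\ell)$.
\end{lemma}

\begin{proof}
Filter $\Lambda$ by order of vanishing along $\Sigma$. The rank of the graded piece of order $\omega$ is the multiplicity of the weight $\omega$. A section vanishing to order $\omega$ is divisible by $v^m$, where $m=m(\omega)$, so it lies in $(L^m\otimes\Sym^{3-m}E)(-n)$. As $E|_\Sigma$ is a sum of line bundles of degree $0$, the graded piece embeds in a sum of line bundles of degree $\omega-m\ell$. Both claims follow.
\end{proof}

Let $S\subset\PP(E)$ be the surface $\phi=0$. It is integral, and its class is $N=3\xi-n\sH$, where $\xi$ is the tautological class. The coarse generic fibre of $S\to C$ is a smooth triple cover of $\PP^1$ with $n+1$ simple branch points, so it has genus $g-1$. On $S$ we have $\xi\sH=\xi\sF=n$ and $\xi^2=n^2-3c_2(E)$. Put $\delta=N\xi$. Then
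\begin{equation}\label{eq:delta}
 \delta=\delta_0-9\sigma,\qquad\delta_0=\frac{7n^2+9k^2}8,\qquad\xi^2=\frac{n^2+\delta}3 .
\end{equation}

\begin{lemma}\label{lem:nef}
The class $\xi$ is nef on $S$. Moreover $\delta\ge2n$ and $3\sigma\le\frac12w_0w_1+n\ell$.
\end{lemma}

\begin{proof}
The derivative of $\phi$ along the fibres of $\PP(E)\to\calP$ cuts out the ramification divisor on $S$. This divisor has class $\xi$ and lies over $F_\phi=0$, so it avoids $\Sigma$. Let $\Gamma$ be one of its components.

Suppose that $\Gamma$ dominates $C$. The differential of $\phi$ relative to $C$ is then a section of $\Omega_{\calP/C}(N)$ on $\Gamma$. It is non-zero because the generic fibre of $S$ is smooth. Hence $(N-2\sH)\Gamma\ge0$. Otherwise $\Gamma$ is a fibre of $\PP(E)\to\calP$, since $F_\phi$ is monic, and then $(N-2\sH)\Gamma=3$.

In both cases $\xi\Gamma\ge0$, so $\xi$ is nef. Summing over the components gives $\delta\ge2\xi\sH=2n$. Finally, $v=0$ is an effective divisor on $S$ of class $\xi-c_1(L)$. Intersecting it with $\xi$ gives $3c_2(E)\le n(w_1+\ell)$, which is the last claim.
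\end{proof}

Put $\sigma_{\max}=(\delta_0-2n)/9$, so that $\sigma\le\sigma_{\max}$. In particular $\ell$ and $\kappa$ are bounded in terms of $g$. Let
\[
 Q(\delta)=\frac{3\delta^2}{n^2+\delta},
\]
which is increasing and convex for $\delta\ge0$.

\begin{lemma}\label{lem:hodge}
Let $g\ge4$ and $k\le n/5$. Then
\begin{align}
 \mu&\le\frac{g+1}{3g}\Bigl(Q(\delta)+\frac\delta n\Bigr),\label{eq:H1}\\
 4\mu&\le Q(\delta)+C_k,\qquad C_k=2w_3+\tfrac12(g^2+7g+14)+(g-2w_0)_+^2.\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
We follow Xiao \cite{Xi}, using $\Q$-divisors on a resolution of the coarse space of $S$. The $\psi_i$ remain independent on $S$, because $\phi\notin V_k^0$. Each cuts out an effective divisor $D_i$ of class $N-\mu_i\sF$. Put $B_i=\min(D_1,\dots,D_i)$, with $B_{r+1}=B_r$ and $\mu_{r+1}=0$, and let
\[
 P_i=N-B_i-\mu_i\sF .
\]
The class $P_i$ is nef. Indeed, it is represented by each of the effective divisors $D_j-B_i+(\mu_j-\mu_i)\sF$ with $j\le\min(i,r)$, and these can be chosen with no common component.

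Let $d_i=P_i\sF$. By the theorems of Clifford and Riemann--Roch,
\[
 d_i\ge\min(2i-2,\ i+g-2)\quad(i\le r),\qquad d_{r+1}=d_r .
\]
The class $P_{i+1}-P_i-(\mu_i-\mu_{i+1})\sF$ is effective. Intersect it with $P_i+P_{i+1}$, sum over $i$, and apply the Hodge index theorem. This gives
\begin{equation}\label{eq:xiao}
 \sum_{i=1}^r(\mu_i-\mu_{i+1})(d_i+d_{i+1})\le P_{r+1}^2\le\frac{(P_{r+1}\xi)^2}{\xi^2}\le Q(\delta).
\end{equation}
Also $\mu=\sum_i i(\mu_i-\mu_{i+1})$, and $D_1\xi\ge0$ gives $\mu_1\le\delta/n$.

If $r\ge3$, then $d_i+d_{i+1}\ge\frac{3g}{g+1}i-1$ for all $i\le r$. By concavity it suffices to check this at $i=1,2,3,2g+2$. Now \eqref{eq:H1} follows from \eqref{eq:xiao}. If $r\le2$, it follows from $\mu\le2\delta/n$ and $Q(\delta)\ge6\delta/(n+2)$.

For \eqref{eq:H2} we sum by parts in \eqref{eq:xiao}. If $r<g$, we get $4\mu\le Q(\delta)+2\mu_1+2\mu_r\le Q(\delta)+4w_3$. This suffices, as $w_3\le4n/5$. If $r\ge g$, we get
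\[
 4\mu-Q(\delta)\le2\mu_1+\mu_g+2\sum_{g<i\le r}\mu_i+\mu_r\le2w_3+\omega_g+2\sum_{i>g}\omega_i+1,
\]
using Lemma~\ref{lem:infty} and $\omega_r\le1+2\sum_{i>r}\omega_i$. For $j\le g+3$, the $j$-th smallest weight is at most $\lceil j/2\rceil+(j-2w_0-3)_+$. So the right-hand side is at most $C_k$.
\end{proof}

\begin{lemma}\label{lem:small}
If $w_0=2$, then $\kappa\le\frac14(13k+6)\ell$. If $w_0=1$, $k\ge3$ and $\ell\le\frac12$, then $\mu+\kappa\le M_k-\eta\kappa$.
\end{lemma}

\begin{proof}
Locally on $C$ we have $\pi^{3\ell}\phi_0\in I_Z^3$, by \eqref{eq:LZ}. So its partial derivatives lie in $I_Z^2$. If $w_0=2$, the derivative in $x$ gives $\pi^{3\ell}\in I_Z^2$. Then $\deg Z\le3k\ell/4$ by Lemma~\ref{lem:Z}. As $\kappa=3\deg Z+(k+\frac32)\ell$, the first claim follows.

Let $w_0=1$. The derivative in $z$ shows that $I_Z^2$ contains the ideal of a sum of fibres of degree $1+3\ell$. Filter $\Lambda$ by divisibility by $v$. The $j$-th graded piece embeds in the push-forward $\Lambda_j$ of $I_Z^{3-j}L^j(L')^{3-j}(-n)(-\Sigma)$. In turn, $\Lambda_j$ has finite colength in a sum of line bundles of degrees
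\[
 \omega+(3-2j)\ell,\qquad1\le\omega\le w_j,\quad\omega\equiv w_j\pmod2 .
\]
Let $\gamma_j$ be the sum of these $\omega$, minus the largest degree of a subsheaf of $\Lambda_j$. Then $M_k-\mu\ge\sum_j\gamma_j$. We estimate each term using Lemma~\ref{lem:Z}.

The $(3k+1)/2$ summands of $\Lambda_3$ have non-negative degree. So $\gamma_3=\frac32(3k+1)\ell$.

The bundle $\Lambda_2$ has rank $k+1$ and colength $\tau+\ell$. It contains a sum of line bundles of degrees $\omega-1-4\ell$ with $\omega$ odd, so each of its quotients has degree at least $-4\ell$. Hence $\gamma_2\ge\tau+(k-2)\ell$.

The bundle $\Lambda_1$ has rank $(k+1)/2$. As $H^0((\OO/I_Z^2)(k))$ has length $3\tau+\ell$, its colength is at least $2\tau+\ell$. It contains a sum of line bundles of degrees $\omega-1-2\ell\ge0$. Hence $\gamma_1\ge2\tau-\frac12(k-1)\ell$.

Finally, $\Lambda_0$ is a line bundle of degree $1+3\ell-\alpha$, where $\alpha$ is the least degree of a sum of fibres whose ideal lies in $I_Z^3$. So $\gamma_0\ge\min(1,\alpha)-3\ell$.

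Adding these gives $M_k-\mu-\kappa\ge(4k-6)\ell+\min(1,\alpha)$. This is at least $\eta\kappa$, because $\deg Z\le k\alpha/4$ and $\kappa$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Put $s_k=e_g-e(k)$, so that $\Phi-e_g=\mu+\kappa-M_k-s_k$. Lemma~\ref{lem:infty} gives
\begin{equation}\label{eq:basic}
 \Phi-e_g\le\kappa-G(\ell)-s_k .
\end{equation}

\emph{The case $g\le3$.} Here $k=k_0=1$. If $g=2$, then $w_1=2$, so $Z$ is empty by Lemma~\ref{lem:Z} and $\kappa=0$. If $g=3$, then $\kappa\le19\ell/4$ by Lemma~\ref{lem:small}, and $\kappa\le4\sigma_{\max}=40/3$. Since $G(3)=15$, we have $G(\ell)\ge5\min(\ell,3)\ge\frac{20}{19}\kappa$.

\emph{The case $g\ge4$ and $k>n/5$.} Here $k\ge3$ and $w_0<k$. This case includes $k=k_0$. Put
\[
 \ell_1=\tfrac13(w_3-2),\qquad\Psi(\ell)=\tfrac12w_0w_1+n\ell-G(\ell).
\]
Then $3\sigma_{\max}=\frac12w_0w_1+n\ell_1$. As $\kappa\le3\sigma$, Lemma~\ref{lem:nef} and \eqref{eq:basic} give
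\[
 \Phi-e_g\le\Psi(\min(\ell,\ell_1))-s_k .
\]
The function $\Psi$ is convex, and $\Psi(\ell_1)<s_k$ by Lemma~\ref{lem:A1}. If $k<k_0$, that lemma also gives $\Psi(0)<s_k$, and we are done. If $k=k_0$, then $s_k=0$ and there are three possibilities.
\begin{itemize}
\item If $w_0=0$, then $\Psi(0)=0$ and $\kappa\le n\min(\ell,\ell_1)$, so convexity gives the claim.
\item If $w_0=1$, then $G(\frac12)=\frac12(5k+2)$, so $\Psi(\frac12)=\frac12(1-k)<0$. This settles $\ell\ge\frac12$, and Lemma~\ref{lem:small} settles $\ell\le\frac12$.
\item If $w_0=2$, then $\ell_1=k$, and only $\ell\le k$ remains. Lemma~\ref{lem:A1} gives
\[
 G(k)\ge\tfrac12(7k^2+18k-16)>\tfrac14(13k+6)k .
\]
By concavity and Lemma~\ref{lem:small}, $G(\ell)\ge(1+\eta)\kappa$.
\end{itemize}

\emph{The case $g\ge4$ and $k\le n/5$.} By Lemmas~\ref{lem:A2} and~\ref{lem:A3}, the inequalities of this section imply $\Phi<e_g$ if $k\ge3$, and $\Phi<\max(e_g,b_g)$ if $k=1$. These inequalities confine $(\mu,\tau,\ell)$ to a compact subset of $\R_{\ge0}^3$, so the gap is uniform.
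\end{proof}

\section{The sieve}\label{sec:sieve}

For a gauge $\Gamma=\prod_i\|\mathbf u_i\|^{c_i}$ and a point over a global field, put $h_\Gamma=\sum_\nu\log\Gamma$. Thus $h_\Gamma=\sum_ic_ih(\mathbf u_i)$, where $h$ is the logarithmic projective height. We include a proof of the transfer principle in the form that we need; compare \cite[\S2]{BH}.

\begin{lemma}\label{lem:transfer}
Let $\Gamma$ be a gauge on a variety $W$ over $\Q$. Suppose that $h_\Gamma\le0$ on $W(\C(C))$ for every complex curve $C$. Then for every $\varepsilon>0$ we have $h_\Gamma\le\varepsilon\sum_ih(\mathbf u_i)+O_{\Gamma,\varepsilon}(1)$ on $W(\Q)$.
\end{lemma}

\begin{proof}
We work over $\overline\Q$ by Noetherian induction, and may assume that $W$ is irreducible. Let $W'$ be a resolution of the closure of the image of $W$ under the $\mathbf u_i$. Let $H_i$ be the hyperplane classes on $W'$. A general member of a covering family of curves on $W'$ lifts rationally to $W$ after a finite cover. So $-\sum c_iH_i$ has non-negative degree on all covering families. By \cite[Theorem 0.2]{BDPP}, such a divisor is pseudo-effective. Hence $\sum(\varepsilon-c_i)H_i$ is big, and its height is bounded below outside a proper closed subset. We apply the induction hypothesis to the preimage of that subset.
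\end{proof}

Let $X\ge2$ be an integer. Let $\calM_k(X)$ be the set of $\phi\in Y_k(\Q)$ for which $F_\phi$ is integral and square-free, with $H(F_\phi)\le X$. From now on, norms and gauges at the real place are evaluated at $X^{-1}\cdot\phi$ and $X^{-1}\cdot\psi$. For rational or adelic $\phi$, we write $\Xi(\phi)$ and $J(\phi)$ for the products over all places.

\begin{proposition}\label{prop:tail}
For $R\ge1$, the number of $\phi\in\calM_{k_0}(X)$ with $\Xi(\phi)\ge R$ is $O(X^{e_g+\varepsilon}R^{-\eta})$. For $3\le k<k_0$ we have $\#\calM_k(X)\ll X^{e_g-\eta}$. If $k_0>1$, then $\#\calM_1(X)\ll X^{\max(e_g,b_g)-\eta}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:param}, the map $\phi\mapsto F_\phi$ is quasi-finite on the square-free locus of $Y_k$. So the points of $\calM_k(X)$ have logarithmic height $O(\log X)$. Together with Proposition~\ref{prop:local}(1), this gives $1\ll\Xi(\phi)\ll X^A$. It therefore suffices to bound each subset $\calM$ on which $R\le\Xi<2R$.

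For $\phi\in U_k(\Q)\calM$, define the box
\[
 B(\phi)=\{\phi+\psi:\psi\in V_k^0(\A_\Q),\ \|\psi_\nu\|_\phi\le1\text{ for all }\nu\}.
\]
Its volume is $\asymp X^{M_k}/J(\phi)$. Let $\mathfrak m$ be the largest number of these boxes with a common point. Integrate the sum of their indicator functions against $J$ over $U_k(\Q)\backslash V_k(\A_\Q)$. By Proposition~\ref{prop:local}(2), the result is $\gg X^{M_k}\#\calM$. The same statement shows that the boxes project to the part of $Y_k(\A_\Q)$ where the rescaled $F_\phi$ is bounded and $\Xi\ll R$. As $U_k(\Q)\backslash U_k(\A_\Q)$ is compact, the last part of Proposition~\ref{prop:local} bounds the integral by $O(\mathfrak mX^{e(k)}R^{1+\varepsilon})$. Thus
\begin{equation}\label{eq:cover}
 \#\calM\ll\mathfrak m\,R^{1+\varepsilon}X^{e(k)-M_k}.
\end{equation}

Suppose that $B(\phi)$ meets $B(\phi')$. Then $\|\phi'-\phi\|_\phi$ is bounded at every place, again by Proposition~\ref{prop:local}(2). So $\phi'-\phi$ is a point of a lattice in a symmetric convex body. The number of such points is $\ll\prod_i\max(1,1/t_i)$, where the $t_i$ are the successive minima \cite{He}. Hence there are $\phi\in\calM$ and independent $\psi_1,\dots,\psi_r\in V_k^0(\Q)$ such that
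\[
 \mathfrak m\ll e^\mu,\qquad\mu=-\sum_{i=1}^r\sum_\nu\log\|\psi_i\|_{\phi,\nu}.
\]
The $\psi_i$ have bounded norms at all places, so they have logarithmic height $O(\log X)$.

Let $W$ be the variety of tuples $(X,\phi,\psi_1,\dots,\psi_r)$ with $F_\phi$ square-free and the $\psi_i$ independent. At a place $\nu$ of any global field, put
\[
 \rho_\nu=\max\bigl(1,\ |X|_\nu,\ \max_i|a_i|_\nu^{1/(2n-2i)}\bigr).
\]
In the formulas for $\Xi(\phi)$ and $\|\psi_i\|_\phi$, multiply the absolute value of each homogeneous function of weight $w$ by $\rho_\nu^{-w}$. The results are again gauges on $W$, as one sees by raising to a power and clearing a power of $\rho_\nu$.

For our rational points, $\rho_p=1$ and $\rho_\infty=X$, so these are the quantities used above. Over $\C(C)$, after a finite cover, the $\rho_\nu$ define a sheaf $\mathcal L$, and we obtain the quantities $\kappa$ and $\mu_i$ of Section~\ref{sec:height}. So Proposition~\ref{prop:height}, multiplied by $\deg\mathcal L$, is an inequality $h_\Gamma\le0$. It also holds when $\deg\mathcal L=0$, since then $\phi$ is constant, $\kappa=0$ and $\mu\le0$. By Lemma~\ref{lem:transfer},
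\[
 e^\mu R\,X^{e(k)-M_k}\ll X^\varepsilon\cdot
 \begin{cases}
 X^{e_g}R^{-\eta}&\text{if }k=k_0,\\
 X^{e_g-\eta}&\text{if }3\le k<k_0,\\
 X^{\max(e_g,b_g)-\eta}&\text{if }1=k<k_0.
 \end{cases}
\]
We substitute this in \eqref{eq:cover} and sum over dyadic $R$.
\end{proof}

Define
\[
 \calR_\infty=\{\phi\in Y_{k_0}(\R):H(F_\phi)\le1\},\qquad
 \calR_p=\{\phi\in Y_{k_0}(\Q_p):F_\phi\in\Z_p[x]\}.
\]
Volumes are taken with respect to $|d\phi|_\nu$.

\begin{proposition}\label{prop:count}
The product $c=\prod_\nu\Vol(\calR_\nu)$ converges to a positive number, and
\[
 \#\calM_{k_0}(X)=cX^{e_g}+O(X^{e_g-\eta}).
\]
\end{proposition}

\begin{proof}
Put $|\phi|=\prod_\nu\max(1,\|\phi_\nu\|)$. Let $c(B)$ be the volume of the set of adelic points of $\prod_\nu\calR_\nu$ with $|\phi|\le B$, computed with $X=1$. By monotone convergence, $c(B)\to c$. We have $c>0$, since each $\calR_\nu$ contains a neighbourhood of the origin, and $\calR_p\supset Y_{k_0}(\Z_p)$ for almost all $p$.

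A rational point with $|\phi|\le B$ has common denominator $q\le B$, and $\|X^{-1}\cdot\phi\|\le B/q$. For each $q$, the integrality of $F_\phi$ is a congruence condition to a modulus $O(q^A)$. Davenport's lemma \cite{Da} counts lattice points in a bounded semi-algebraic set by its volume, with an error bounded by the volumes of its coordinate projections. All weights are at least $1$, so
\begin{equation}\label{eq:trunc}
 \#\{\phi\in\calM_{k_0}(X):|\phi|\le B\}=c(B)X^{e_g}+O(B^AX^{e_g-1}).
\end{equation}
The error term also absorbs the hypersurface on which $F_\phi$ is not square-free.

By Propositions~\ref{prop:local}(1) and~\ref{prop:tail}, there are $O(X^{e_g+\varepsilon}B^{-\eta})$ points with $|\phi|>B$. Compare this with \eqref{eq:trunc} for $B$ and $2B$, taking $X=\lceil B^{A+\eta}\rceil$ and $\varepsilon$ small. We find $c(2B)-c(B)\ll B^{-\eta/2}$. So $c$ is finite and $c-c(B)\ll B^{-\eta/2}$. Now take $B$ to be a small power of $X$.
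\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:theta}]
By monotonicity, the estimates for $\#\calM_k(X)$ hold for all real $X\ge1$. Every pair $(f,T)$ with $f$ integral comes from a unique minimal pair by scaling with a unique positive integer $d$. This scaling preserves the type and multiplies the height by $d$. By Proposition~\ref{prop:param} and M\"obius inversion, the number of pairs of type $k$ in $\calW_g(X)$ is
\[
 \sum_{d\le X}\mu_{\text{M\"ob}}(d)\,\#\calM_k(X/d).
\]
For $k=k_0$, Proposition~\ref{prop:count} shows that this is $c\,\zeta(e_g)^{-1}X^{e_g}+O(X^{e_g-\eta})$. Proposition~\ref{prop:tail} bounds the other types, and Theorem~\ref{thm:main} follows. We have $T\in\Theta$ exactly when $k\ge3$, and $k_0\ge3$ for $g\ge4$. This gives Theorem~\ref{thm:theta}.
\end{proof}

\begin{remark}
The term $X^{b_g}$ comes only from type $k=1$, with $\sigma$ close to $\sigma_{\max}$. In this range our bound for the number of boxes is already $X^{14g^2/9+O(g)}$. To prove \eqref{eq:asymp} for all $g$ by this method, one would need to show that most of these boxes contain no rational point.
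\end{remark}

\appendix
\section{Some numerical inequalities}

We keep the notation of Section~\ref{sec:height}. Since $k_0\ge(n-4)/3$, we have
\[
 s_k\ge s_k':=\frac{(n-4)^2}9-\frac{n-4}6-k^2+\frac k2 .
\]
Expanding the definitions gives
\begin{equation}\label{eq:room}
 72\,(M_k+s_k'-3\sigma_{\max})=5n^2+44n+212-9k^2+36k .
\end{equation}

\begin{lemma}\label{lem:A1}
Let $k\ge3$ and $w=w_0<k$. Then $M_k-G(\ell_1)\le(25w^2+53w+91)/18$ and $\Psi(\ell_1)<s_k$. If $k<k_0$, then also $\Psi(0)<s_k$.
\end{lemma}

\begin{proof}
We have $M_k-G(\ell_1)=\sum_i(\omega_i-m(\omega_i)\ell_1)_+$. Put $y=(2w+2)/3$ and $y'=(w+4)/3$. The weights with $m=0,1,2,3$ contribute at most
\[
 w(w+1),\qquad\sum_{j\ge0}\bigl((y-j)_++(y-2j)_+\bigr),\qquad\sum_{j\ge0}(y'-j)_+,\qquad2
\]
respectively. The first claim follows from $\sum_{j\ge0}(t-j)_+\le\frac12(t+\frac12)^2$. Substituting $3k=n-2w$ in \eqref{eq:room} now gives
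\[
 18\,(s_k-\Psi(\ell_1))\ge n^2+14n+nw-26w^2-59w-38 .
\]
This is positive, because $n\ge5w+3$.

Let $k_0=k+2j$ with $j\ge1$, so that $w\le3j+2$. The last claim reads $w(w+k)<2j(4k+4j-1)$. This is clear if $w\le4j$. Otherwise $j=1$, $w=5$ and $k\ge7$, and it reads $3k>19$.
\end{proof}

\begin{lemma}\label{lem:A2}
If $3\le k\le n/5$, then $\mu+\kappa<M_k+s_k$.
\end{lemma}

\begin{proof}
Here $n\ge15$ and $\kappa\le3\sigma$. Let $s=s_k$ if $n\le23$, and $s=s_k'$ otherwise. As $\mu\le M_k$, we may assume that $s\le3\sigma\le3\sigma_{\max}$. By \eqref{eq:H2} and convexity, it suffices to prove
\[
 \tfrac14\bigl(Q(\delta_0-9\sigma)+C_k\bigr)+3\sigma<M_k+s
\]
at the two endpoints. Since $w_3\le4n/5$ and $g-2w_0\le(n-5)/10$, we have
\[
 C_k\le C^*:=0.135n^2+3n+5.625 .
\]

At $\sigma=\sigma_{\max}$ we use $Q(2n)<12$. By \eqref{eq:room}, $M_k+s-3\sigma_{\max}\ge(4n^2+44n+320)/72$, which exceeds $(12+C^*)/4$.

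At $3\sigma=s$ we need $Q(\delta_1)<4M_k-C_k$, where $\delta_1=\delta_0-3s$. For $n\le23$ we have $k=3$, and the values are
\[
\begin{array}{c|ccccc}
n&15&17&19&21&23\\\hline
\delta_1&162&218&281&282&359\\
\lceil Q(\delta_1)\rceil&204&282&369&330&436\\
4M_3-C_3&251&311&377&450&530
\end{array}
\]
Let $n\ge25$, and regard $k$ as a real variable. Then $\delta_1\ge n^2/2$, so $Q'(\delta_1)\ge5/3$. Also $d\delta_1/dk=(33k-6)/4$. So $Q(\delta_1)-4M_k$ increases with $k$, and we may take $k=n/5$. There
\[
 \delta_1=\frac{53n^2+215n-550}{75},\qquad4M_k-C^*=1.065n^2+n-3.625 .
\]
If $25\le n\le40$, then $\delta_1\le0.81n^2$, so $Q(\delta_1)<1.0875n^2<4M_k-C^*$. If $n\ge40$, then $\delta_1\le0.78n^2$, so $Q(\delta_1)<1.03n^2<4M_k-C^*$.
\end{proof}

\begin{lemma}\label{lem:A3}
If $k=1$ and $g\ge4$, then $\mu+\kappa<\max(M_1+s_1,\ b_g+3)$. Equivalently, $\Phi<\max(e_g,b_g)$.
\end{lemma}

\begin{proof}
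We have $M_1=g^2+3g+3=e(1)+3$ and $\kappa=3\sigma+\ell\le4\sigma$. Also
\[
 \delta_0=\frac{7g^2+7g+4}2,\qquad4M_1-C_1=\frac{7g^2+13g+2}2,\qquad4\sigma_{\max}=b_g-2,
\]
and
\[
 G(\ell)=2\min(g,\ell)+\min(g+1,2\ell)+\min(g+2,3\ell)\ge4\min(g,\ell).
\]
Let $s=s_1=7$ if $g=4,5$, and $s=s_1'=(4g^2-15g+9)/9$ if $g\ge6$. We may assume that $\mu+\kappa\ge M_1+s$. Write $\kappa=s+4t$. Then $t\ge\min(g,\ell)$ by Lemma~\ref{lem:infty}.

\emph{Suppose that $t<g$.} Then $\ell\le t$, so $\delta\le\delta_1-9t$, where $\delta_1=\delta_0-3s$. By \eqref{eq:H2}, we reach a contradiction once we show that
\begin{equation}\label{eq:last}
 Q(\delta_1-9t)+16t<\tfrac12(7g^2+13g+2).
\end{equation}
By convexity it suffices to take $t=0$ and $t=g$. For $g=4$ we have $\delta_1=51$, and both values of the left side are below $72<83$. For $g=5$ we have $\delta_1=86$, and both are below $112<121$. For $g\ge6$ we have $\delta_1=(13g^2+51g-6)/6$. After clearing denominators, the two cases of \eqref{eq:last} become
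\begin{align*}
 90g^4-320g^3-1396g^2+762g-36&>0,\\
 90g^4-478g^3-178g^2+6g-36&>0 .
\end{align*}
At $g=6$ the values are $1800$ and $6984$. For $g\ge7$, in each polynomial the first three terms have positive sum, and so do the last two.

\emph{Suppose that $t\ge g$.} Then $s+4g\le\kappa\le4\sigma_{\max}$ and $\delta\le\delta_0-9\kappa/4$. Substituting this in \eqref{eq:H1} bounds $\mu+\kappa$ by a convex function of $\kappa$, so again we check the endpoints. At $\kappa=4\sigma_{\max}$ the bound for $\mu$ is
\[
 \frac{g+1}{3g}\Bigl(\frac{12n}{n+2}+2\Bigr)<5,
\]
which gives a value below $b_g+3$. At $\kappa=s+4g$, put $\delta_2=\delta_0-9s/4-9g$. The value is below $M_1+s$ provided that
\[
 Q(\delta_2)+\frac{\delta_2}n<\frac{3g(g^2-g+3)}{g+1}.
\]
For $g=4,5$ the left side is below $15$ and $43$, and the right side is $36$ and $57.5$. For $g\ge6$ we have $\delta_2=(10g^2-7g-1)/4$, so
\[
 Q(\delta_2)\le\frac{3g(10g-7)^2}{4(26g+9)},\qquad\frac{\delta_2}n\le1.25g-1.4,
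\]
while the right side is at least $3g^2-6g+12.85$. It therefore suffices that
\[
 (26g+9)(12g^2-29g+57)-3g(10g-7)^2=g(12g^2-226g+1074)+513
\]
be positive. This holds because the quadratic factor has negative discriminant.
\end{proof}

\end{document}
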